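\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{definition} \newtheorem{remark}[definition]{Remark}
\theoremstyle{plain} \newtheorem{lemma}[definition]{Lemma}
\theoremstyle{plain} \newtheorem{proposition}[definition]{Proposition}
\theoremstyle{plain} \newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\BV}{BV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\L}{\mathscr L}

\numberwithin{equation}{section}

\title[Regularity of 2d autonomous flows: a short proof]{A short proof of the Sobolev and BV regularity of 2d autonomous incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Marconi states that the flow of a continuous, autonomous, divergence-free planar vector field has the same Sobolev or BV regularity as the field, away from the critical levels of the Hamiltonian. We deduce it, with explicit constants, by mollification from one identity for the linearized equation. We also show by an example that the derivative of the flow need not be integrable up to the critical levels.
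\end{abstract}

\maketitle

\section{Introduction}
Let $b:\R^d\to\R^d$ be a bounded vector field. When $b$ is not Lipschitz, its flow is understood in the following sense.

\begin{definition}\label{D_RLF}
A map $X:[0,\infty)\times\R^d\to\R^d$ is a \emph{regular Lagrangian flow} of $b$ if
\begin{enumerate}
\item for $\L^d$-a.e. $z$ the curve $X(\cdot,z)$ is an absolutely continuous solution of
\begin{equation}\label{E_ODE}
\dot\gamma=b(\gamma),\qquad \gamma(0)=z;
\end{equation}
\item the measures $X(t,\cdot)_\sharp\L^d$ have densities which are bounded locally uniformly in $t$.
\end{enumerate}
\end{definition}

For fields with bounded divergence such a flow exists and is unique under Sobolev regularity \cite{DL}, and more generally under BV regularity \cite{A}. If $b\in W^{1,p}$ with $p>1$, the map $X(t)=X(t,\cdot)$ is locally Lipschitz outside sets of small measure \cite{ALM,CDL}. It need not be weakly differentiable: planar examples are given in \cite{J} for time dependent fields and in \cite{M} for autonomous ones.

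\subsection{Divergence-free fields in the plane}
From now on $d=2$, $z=(x,y)$ and $z^\perp=(-y,x)$. A continuous divergence-free field with bounded support can be written as
\begin{equation*}
b=\nabla^\perp H=(-\partial_yH,\partial_xH),\qquad H\in C^1_c(\R^2),
\end{equation*}
and its trajectories run along the level sets of $H$. This reduction to one dimension underlies the uniqueness results of \cite{BD,ABC} and the Lusin--Lipschitz estimate of \cite{BM}.

For $\delta\ge0$ we set
\begin{equation*}
\mathcal S_\delta:=H(\{|b|\le\delta\}),\qquad \Omega_\delta:=H^{-1}(\R\setminus\mathcal S_\delta),\qquad \Omega:=\Omega_0 .
\end{equation*}
Thus $\Omega_\delta$ is the union of the level sets on which $|b|>\delta$, and $\Omega$ is the preimage of the regular values of $H$. Each $\mathcal S_\delta$ is compact and contains $0$, so $\Omega_\delta$ is open and bounded. The level sets contained in $\Omega$ are compact, hence $\Omega_\delta$ increases to $\Omega$ as $\delta\downarrow0$.

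Our purpose is a short proof of the following result, which apart from the explicit constants is due to Marconi \cite[Theorem 1.4]{M}. Matrices are given the operator norm.

\begin{theorem}\label{T_main}
Let $b\in\BV(\R^2;\R^2)$ be continuous and divergence-free, with bounded support, and let $M=\|b\|_{L^\infty}$. The regular Lagrangian flow of $b$ has a representative which is continuous on $[0,\infty)\times\Omega$. For all $t,\delta>0$ it satisfies $X(t)\in\BV(\Omega_\delta)$ and
\begin{equation}\label{E_BV}
|DX(t)|(\Omega_\delta)\le \frac M\delta\,\L^2(\Omega_\delta)+\frac{2M^2}{\delta^2}\,t\,|Db|(\R^2).
\end{equation}
If in addition $b\in W^{1,p}(\R^2;\R^2)$ with $1\le p\le\infty$, then $X(t)\in W^{1,p}(\Omega_\delta)$ and
\begin{equation}\label{E_Sob}
\|DX(t)\|_{L^p(\Omega_\delta)}\le \frac M\delta\,\L^2(\Omega_\delta)^{1/p}+\frac{2M^2}{\delta^2}\,t\,\|Db\|_{L^p(\R^2)}.
\end{equation}
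In particular $X(t)\in C^0(\Omega)\cap\BV_\loc(\Omega)$, and $X(t)\in W^{1,p}_\loc(\Omega)$ in the Sobolev case.
\end{theorem}

One point in the formulation needs comment. In the arXiv version of \cite{M}, to which our references apply, the conclusions are written as $X(t)\in\BV(\Omega)$ and $X(t)\in W^{1,p}(\Omega)$. The proof there treats each of the sets $\Omega_{1/k}$, $k\in\mathbb N$, separately, so its content is the one stated above. The notation has to be read in this local sense, because finiteness of the norms on the whole of $\Omega$ is false.

\begin{proposition}\label{P_example}
There are a continuous divergence-free field $b$ with bounded support, belonging to $W^{1,p}(\R^2;\R^2)$ for all $p\in[1,\infty)$, and a time $t>0$ such that $|DX(t)|(\Omega)=\infty$.
\end{proposition}

The proof in \cite{M} compares two trajectories of the rough field. It covers $\Omega_{1/k}$ by balls in which the level sets are graphs, and it bounds the delay between the trajectories by induction along a chain of such balls. The bound involves the distribution function $g$ of $H$ with respect to $|Db|$. Fine properties of BV functions and the coarea formula then give the continuity and the weak differentiability of $g\circ H$. We know of no other proof in this generality. For $H\in C^2$, linear growth of $DX(t)$ is obtained from action-angle variables and the period function in \cite[Section 2]{BCM} and \cite{HLZ}; for Sobolev fields \cite{BCM} relies on the main lemma of \cite{M}.

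Here we follow a single trajectory of a smooth field. The velocity solves the linearized equation, and incompressibility fixes the component of any other solution normal to it. As a result $|DX(t)|$ is bounded by the integral of $|Db|$ along the trajectory, where Gr\"onwall's lemma would give the exponential of that integral. A linear bound can be integrated in space and survives mollification. No covering, induction, coarea formula or fine property of BV functions is needed, nor is the stability theory of regular Lagrangian flows.

The ingredients are classical. The integration of the linearized equation of a planar system in the frame $(b,b^\perp)$ goes back to Diliberto \cite{D} (see also \cite{C}), and \eqref{E_identity} below is a form of his formula. Uniqueness of trajectories away from the zeros of $b$ is well known, compare \cite{BD}. Integrating a bound along trajectories by means of incompressibility is the starting point of \cite{ALM,CDL}. Our contribution is the observation that these facts, which we prove below, already give Theorem \ref{T_main}. Its proof occupies Sections \ref{S_smooth} and \ref{S_global}. Section \ref{S_example} contains the example and is not used in the proof.

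\section{Pointwise estimate for smooth vector fields}\label{S_smooth}
This section contains the only computation needed for Theorem \ref{T_main}.

\begin{lemma}\label{L_smooth}
Let $b:\R^2\to\R^2$ be smooth and divergence-free with $|b|\le M$, and let $X$ be its flow. If $|b(X(s,z))|\ge\delta>0$ for all $s\in[0,t]$, then
\begin{equation}\label{E_pointwise}
|DX(t,z)|\le\frac M\delta+\frac{2M^2}{\delta^2}\int_0^t|Db(X(s,z))|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and set
\begin{equation*}
v(s):=b(X(s,z)),\qquad w(s):=DX(s,z)e,\qquad A(s):=Db(X(s,z)),
\end{equation*}
so that $\dot v=Av$ and $\dot w=Aw$. Write $w=\alpha v+\beta v^\perp$ and $q:=(\alpha,\beta)$; then $|w|=|q||v|$. Since $A$ has zero trace, $\det(v,w)=\beta|v|^2$ is constant. Its modulus at $s=0$ is at most $M$, hence $|\beta|\le M/\delta^2$ on $[0,t]$.

When we insert $w=\alpha v+\beta v^\perp$ in $\dot w=Aw$, the terms $\alpha Av$ on the two sides cancel, and we are left with
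\begin{equation}\label{E_identity}
\dot\alpha\,v+\dot\beta\,v^\perp=\beta\,\big(A(v^\perp)-(Av)^\perp\big).
\end{equation}
Taking norms and dividing by $|v|$ gives $|\dot q|\le2|\beta||A|\le 2M\delta^{-2}|A|$. As $|q(0)|\le1/\delta$, we conclude that
\begin{equation*}
|w(t)|\le M|q(t)|\le\frac M\delta+\frac{2M^2}{\delta^2}\int_0^t|A(s)|\,ds. \qedhere
\end{equation*}
\end{proof}

\section{Estimate for continuous vector fields}\label{S_global}
We now take $b$ as in Theorem \ref{T_main} and let $b_n=b*\rho_n$ be its standard mollifications. They are smooth, divergence-free and bounded by $M$, and they converge to $b$ uniformly. Their flows $X_n$ preserve $\L^2$. We first check that these flows converge on $\Omega$.

\begin{lemma}\label{L_conv}
For every $z\in\Omega$ the problem \eqref{E_ODE} has exactly one solution $X(\cdot,z)$ on $[0,\infty)$, and $H$ is constant along it. The map $X$ is continuous on $[0,\infty)\times\Omega$, and $X_n\to X$ uniformly on compact subsets of $[0,\infty)\times\Omega$.
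\end{lemma}

\begin{proof}
Global solutions exist by Peano's theorem. Every solution $\gamma$ is $C^1$ and $(H\circ\gamma)'=(\nabla H\cdot b)(\gamma)=0$, so $\gamma$ stays in $\Omega$. It therefore suffices to prove uniqueness for a short time from an arbitrary $z=(x_0,y_0)\in\Omega$. One component of $b(z)$ is nonzero; by symmetry suppose that $\partial_yH(z)\neq0$. By the implicit function theorem the level set of $H$ through $z$ is, near $z$, a graph $y=\psi(x)$. The first component $x(s)$ of $\gamma$ then solves $\dot x=u(x)$, where $u(x):=-\partial_yH(x,\psi(x))$ is continuous and does not vanish near $x_0$. Hence $\int_{x_0}^{x(s)}d\xi/u(\xi)=s$, which determines $x(s)$, and so $\gamma(s)$, for small $s$.

Let now $z_n\to z$ in $\Omega$. The curves $X(\cdot,z_n)$ and $X_n(\cdot,z_n)$ are $M$-Lipschitz, and every locally uniform limit of a subsequence solves \eqref{E_ODE}, because $b$ is continuous and $b_n\to b$ uniformly. By the Arzel\`a--Ascoli theorem and uniqueness, both sequences converge to $X(\cdot,z)$ locally uniformly. The first convergence is the continuity of $X$. The two together, applied along subsequences, give the uniform convergence of $X_n$ to $X$ on compact sets.
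\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}]
By Definition \ref{D_RLF}(1) and uniqueness, the continuous map $X$ of Lemma \ref{L_conv} represents the regular Lagrangian flow on $\Omega$.

Fix $t,\delta>0$ and an open set $U\Subset\Omega_\delta$. Since $H$ is conserved, $|b\circ X|>\delta$ on the compact set $[0,t]\times\overline U$. By uniform convergence $|b_n\circ X_n|>\delta$ on this set for large $n$, so \eqref{E_pointwise} holds for $b_n$ and $X_n$ at every $z\in U$. Minkowski's inequality and the invariance of $\L^2$ give, for every Borel set $E\subset U$ and $1\le p\le\infty$,
\begin{equation}\label{E_integrated}
\|DX_n(t)\|_{L^p(E)}\le\frac M\delta\,\L^2(E)^{1/p}+\frac{2M^2}{\delta^2}\int_0^t\|Db_n\|_{L^p(X_n(s,E))}\,ds .
\end{equation}
Recall that $\|Db_n\|_{L^1}\le|Db|(\R^2)$, and that $\|Db_n\|_{L^p}\le\|Db\|_{L^p}$ if $b\in W^{1,p}$. We choose $E=U$ and let $n\to\infty$. Since $X_n(t)\to X(t)$ uniformly on $U$, weak* compactness and lower semicontinuity yield \eqref{E_BV}, and \eqref{E_Sob} for $p>1$, with $U$ in place of $\Omega_\delta$.

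If $b\in W^{1,1}$, the sequence $Db_n$ converges in $L^1$ and is thus equi-integrable. Since $\L^2(X_n(s,E))=\L^2(E)$, \eqref{E_integrated} shows that $DX_n(t)$ is equi-integrable on $U$. By the Dunford--Pettis theorem $DX(t)\in L^1(U)$, which settles the case $p=1$.

Finally we let $U$ increase to $\Omega_\delta$, and we note that $X(t)$ is bounded on the bounded set $\Omega_\delta$.
\end{proof}

\begin{remark}
The right-hand side of \eqref{E_identity} vanishes for antisymmetric $A$, so $Db$ can be replaced by its symmetric part in \eqref{E_pointwise}, \eqref{E_BV} and \eqref{E_Sob}. In particular, for the BV conclusion the assumption $b\in\BV$ can be weakened to the requirement that $Db+(Db)^T$ be a finite measure.
\end{remark}

\section{Example}\label{S_example}
It remains to prove Proposition \ref{P_example}. As in \cite[Section 4]{M}, we arrange that the time needed to cross a strip is a bounded function of the level with infinite variation. Our field is smooth away from the origin. We slow a uniform flow down near that point, and then perturb it on a sequence of small squares. Below $C$ denotes constants independent of $n$.

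\subsection{Construction of $f_0$ and $f$}
For $n\ge1$ let
\begin{equation*}
r_n:=8^{1-n},\qquad a_n:=n^2r_n,\qquad \ell_n:=r_n/n,\qquad Q_n:=(r_n,2r_n)^2 .
\end{equation*}
Note that $a_n/8\le a_{n+1}\le a_n/2$. Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. Define $\omega=1$ on $[1,\infty)$, $\omega(0)=0$ and
\begin{equation*}
\omega(r):=a_{n+1}+(a_n-a_{n+1})\,\theta(r/r_n)\qquad\mbox{for }r\in[r_{n+1},r_n].
\end{equation*}
Then $\omega$ is smooth and nondecreasing on $(0,\infty)$, and it equals $a_n$ on $[r_n,4r_n]$. We set $f_0(z):=y\,\omega(|z|)$. This function equals $a_ny$ on $Q_n$, and on the annulus $A_n:=\{r_{n+1}\le|z|\le r_n\}$ it satisfies
\begin{equation}\label{E_f0}
\partial_yf_0\ge\omega(|z|)\ge a_n/8,\qquad|\nabla f_0|\le Ca_n,\qquad|D^2f_0|\le Ca_n/r_n .
\end{equation}

Take $\phi\in C_c^\infty((0,1)^2)$, nonnegative and not identically zero, with $|\partial_y\phi|\le1/2$. Extend it $\Z^2$-periodically, put $K(z):=y+\phi(z)$, and define
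\begin{equation*}
f(z):=\begin{cases}
a_n\ell_nK(z/\ell_n)&\mbox{if }z\in Q_n\mbox{ for some }n,\\
f_0(z)&\mbox{otherwise}.
\end{cases}
\end{equation*}
Since $Q_n=\ell_n\,(n,2n)^2$, we have $f=f_0$ near $\partial Q_n$. Thus $f$ is smooth with $\partial_yf>0$ on $\R^2\setminus\{0\}$. Both $f$ and $f_0$ equal $y$ where $|x|\ge2$, $y=0$ or $y\ge2$.

On $A_n$ we have $|\nabla f|\le Ca_n$ and $|D^2f|\le Ca_n/\ell_n=Cn^3$. As $a_n\to0$ and $\sum_n n^{3p}r_n^2<\infty$, it follows that $f\in C^1(\R^2)\cap W^{2,p}_\loc(\R^2)$ for every $p<\infty$.

\subsection{Variation of the crossing time}
For $h\in(0,2)$ the level set $\{f=h\}$ is a graph $y=y_h(x)$ contained in $\R\times(0,2)$, and $y_h(x)$ is smooth in $(h,x)$ and increasing in $h$. The trajectory of $-\nabla^\perp f$ on this graph crosses the strip $\{|x|\le2\}$ in the time
\begin{equation*}
T(h):=\int_{-2}^2\frac{dx}{\partial_yf(x,y_h(x))}.
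\end{equation*}
Define $T_0$ in the same way from $f_0$. Both functions are smooth on $(0,2)$. By \eqref{E_f0} and $r_n/a_n=n^{-2}$,
\begin{gather*}
\sup T_0\le\int_{-2}^2\frac{dx}{\omega(|x|)}\le 2+C\sum_n\frac{r_n}{a_n}<\infty,\\
\int_0^2|T_0'(h)|\,dh\le\int_{-2}^2\int_0^2\frac{|\partial_y^2f_0|}{(\partial_yf_0)^2}\,dy\,dx\le C\sum_n\frac{r_n}{a_n}<\infty .
\end{gather*}

Let $\tau(\eta)$ be the time in which the trajectory of $-\nabla^\perp K$ on $\{K=\eta\}$ crosses $\{0\le x\le1\}$. The function $\tau$ is smooth and $1$-periodic, and $\tau(0)=1$. The change of variable $\eta=K(x,y)$ at fixed $x$ gives
\begin{equation*}
\int_0^1\eta\,\tau(\eta)\,d\eta=\int_{(0,1)^2}K\,dz>\frac12 .
\end{equation*}
Hence $\tau$ is not constant, and $c:=\int_0^1|\tau'|>0$.

Both $f$ and $f_0$ map $Q_n$ onto $I_n:=(a_nr_n,2a_nr_n)$, and these intervals are pairwise disjoint subsets of $(0,2)$. So $T=T_0$ outside $\bigcup_nI_n$, while for $h\in I_n$ the two crossing times differ only by the contribution of $Q_n$. There the trajectory of $-\nabla^\perp f_0$ spends the time $r_n/a_n$, and that of $-\nabla^\perp f$ crosses $n$ identical cells of side $\ell_n$. By scaling,
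\begin{equation*}
T(h)-T_0(h)=\frac1{n^2}\left(\tau\Big(\frac h{a_n\ell_n}\Big)-1\right)\qquad\mbox{for }h\in I_n .
\end{equation*}
As $h$ ranges over $I_n$, the argument of $\tau$ runs through $n$ periods, so the variation of $T-T_0$ on $I_n$ is $c/n$. Therefore
\begin{equation}\label{E_T}
\sup T<\infty\qquad\mbox{and}\qquad\int_0^2|T'(h)|\,dh=\infty .
\end{equation}

\subsection{Variation of the flow}
Let $t:=1+\sup T$, and let $\chi\in C_c^\infty(\R^2)$ be equal to $1$ near $[-3,t+2]\times[0,2]$. We set $H:=-\chi f$ and $b:=\nabla^\perp H$. This field is continuous and divergence-free, has bounded support, and belongs to $W^{1,p}(\R^2;\R^2)$ for all $p<\infty$.

A trajectory starting in $R:=(-3,-2)\times(0,2)$ remains up to time $t$ in the region where $\chi=1$ and $y>0$, and by then it has crossed the strip. Outside the strip it moves with velocity $(1,0)$, so
\begin{equation*}
X(t,x,y)=\big(x+4+t-T(y),\,y\big)\qquad\mbox{for }(x,y)\in R .
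\end{equation*}
Since $H$ is smooth away from one point, Sard's theorem gives $\L^1(\mathcal S_0)=0$. On $R$ we have $H=-y$, hence $\L^2(R\setminus\Omega)=0$. By \eqref{E_T},
\begin{equation*}
|DX(t)|(\Omega)\ge\int_{R\cap\Omega}|T'(y)|\,dx\,dy=\int_0^2|T'(y)|\,dy=\infty,
\end{equation*}
and Proposition \ref{P_example} follows. \qed

\end{document}
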